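\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\cum}{cum}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}
\title[Wasserstein error of dependent samples]{Limit laws for the Wasserstein error of weakly dependent samples and hyperbolic orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be a smooth positive probability measure on a closed Riemannian manifold, and let $\mu_n$ be the empirical measure of a weakly dependent stationary sample from $\mu$. In dimensions two and three we prove that
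$$n\bigl(W_2^2(\mu_n,\mu)-\E W_2^2(\mu_n,\mu)\bigr)$$
converges in distribution, together with its variance, to a series $\sum_j\kappa_j(\eta_j^2-1)$ in independent standard Gaussian variables. The theorem applies to geometrically ergodic Markov chains and to orbits of volume preserving Anosov diffeomorphisms. In continuous time it holds for Anosov flows up to dimension four and for diffusions up to dimension five. In every dimension we bound all centered moments of the cost. The proofs rest on a deterministic estimate, in the supremum norm, for the error in the linearization of the Kantorovich potential.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Aims and contents}
Our aim is to find the limit law of the quadratic Wasserstein distance between a smooth measure and the empirical measure of a dependent sample drawn from it. The sample may come from a Markov chain, a diffusion, or a deterministic hyperbolic system. We are concerned with the dimensions in which the mean of $nW_2^2$ diverges, so that the fluctuations are of smaller order than the cost. The results are summarized in four statements below.

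Let $M$ be a closed connected Riemannian manifold of dimension $d\ge2$, and let $\mu$ be a probability measure on $M$ with a smooth positive density. Let $L$ be the weighted Laplacian, defined by
$$\int uLv\,d\mu=-\int\nabla u\cdot\nabla v\,d\mu.$$
The nonzero eigenvalues of $-L$ are $\lambda_1\le\lambda_2\le\cdots$, with real eigenfunctions $e_1,e_2,\dots$ orthonormal in $L^2(\mu)$. We write $p_s(x,y)$ for the heat kernel with respect to $\mu$, and $P_s\nu=\int p_s(\cdot,y)\,\nu(dy)$. A finite positive measure $\nu$ has mass $|\nu|$ and normalization $\bar\nu=\nu/|\nu|$. Its \emph{cost} is
$$F(\nu)=|\nu|\,W_2^2(\bar\nu,\mu),\qquad F(0)=0.$$

The first result (Theorem \ref{t:det}) involves no randomness. Kantorovich potentials are normalized in Subsection \ref{s:dual}.

\medskip\noindent{\bf Statement A.} \emph{Let $r$ be small, and let $\nu$ be a probability measure with $\|P_s\nu-1\|_\infty\le r/\sqrt s$ for $r^2\le s\le1$. Then the optimal map from $\mu$ to $\nu$ moves almost every point by at most $Cr\log(1/r)$, and the Kantorovich potential $\varphi$ satisfies}
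$$\Bigl\|\varphi-2\int_{r^2}^\infty(P_s\nu-1)\,ds\Bigr\|_\infty\le Cr^2\log^3(1/r).$$

To treat points and arcs of trajectories together, we let each observation be a measure. Let $(\xi_k)_{k\in\Z}$ be a stationary sequence in a standard Borel space. Let $\nu_k=\Phi((\xi_{k+j})_{j\in\Z})$, with $\Phi$ measurable, be random positive measures on $M$ such that
$$\E\nu_0=\mu,\qquad |\nu_0|\le C.$$
Put $\|u\|_{\Lip}=\|u\|_\infty+\Lip(u)$, and let $\|\cdot\|_*$ be the dual norm on signed measures. A sequence is called \emph{negligible} if it tends to zero faster than every power of its index. We make three assumptions.
\begin{itemize}
\item[(H1)] The absolute regularity coefficients $\beta(m)$ between $\sigma(\xi_j,j\le0)$ and $\sigma(\xi_j,j\ge m)$ are negligible.
\item[(H2)] With $\nu_k^m=\E(\nu_k\mid\xi_{k-m},\dots,\xi_{k+m})$, the sequence $\E\|\nu_0-\nu_0^m\|_*$ is negligible.
\item[(H3)] For some $D\in[2,d]$ and every $p<\infty$, we have $\|\nu_0(B(x,r))\|_{p}\le C_p\,r^{d-D}$ for all $x\in M$ and $r\le1$.
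\end{itemize}
Here $\|\cdot\|_p$ is the $L^p$ norm of a random variable. The number $D$ bounds the codimension of an observation. For a point $\nu_k=\delta_{X_k}$, condition (H3) holds with $D=d$. Set
$$\nu_I=\sum_{k\in I}\nu_k,\qquad \nu^{(n)}=\nu_{[0,n)},\qquad Z_n=F(\nu^{(n)}).$$
For a sample of points, $Z_n=nW_2^2(\mu_n,\mu)$ with $\mu_n=n^{-1}\sum_{k<n}\delta_{X_k}$. Theorem \ref{t:conc} gives the following bound in all dimensions.

\medskip\noindent{\bf Statement B.} \emph{Under (H1)--(H3), for all $p<\infty$ and $\e>0$,}
$$\|Z_n-\E Z_n\|_p\le C_{p,\e}\,n^{\e+\max(0,\,1/2-2/D)}.$$

For Lipschitz functions $u,v$ define the asymptotic covariance and the associated matrix by
\begin{equation}\label{K}
\sigma(u,v)=\sum_{k\in\Z}\Cov(\nu_0(u),\nu_k(v)),\qquad
K=\Bigl(\frac{\sigma(e_j,e_k)}{\sqrt{\lambda_j\lambda_k}}\Bigr)_{j,k\ge1}.
\end{equation}
Our main result is Theorem \ref{t:main}.

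\medskip\noindent{\bf Statement C.} \emph{Assume (H1)--(H3) with $D<4$. Then $K$ is a nonnegative Hilbert--Schmidt operator on $\ell^2$. If $(\kappa_j)$ are its eigenvalues, then $Z_n-\E Z_n$ converges in distribution to}
\begin{equation}\label{Q}
Q=\sum_j\kappa_j(\eta_j^2-1),
\end{equation}
\emph{where the $\eta_j$ are independent standard Gaussian variables. Moreover, $\Var Z_n\to2\sum_j\kappa_j^2$.}
\medskip

In continuous time, $\mu_T$ denotes the normalized occupation measure of $[0,T]$, and $\sigma$ is the asymptotic covariance of time integrals. Section \ref{s:appl} proves the following.

\medskip\noindent{\bf Statement D.} \emph{The variable $T\bigl(W_2^2(\mu_T,\mu)-\E W_2^2(\mu_T,\mu)\bigr)$ converges in distribution, with its variance, to \eqref{Q} for each of these systems, started from the invariant measure $\mu$:
\begin{itemize}
\item[(a)] a geometrically ergodic Markov chain or a smooth Anosov diffeomorphism, for $d\le3$ and integer $T$;
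\item[(b)] a smooth Anosov flow, for $d\le4$;
\item[(c)] a diffusion with generator $L$ plus a smooth drift, for $d\le5$.
\end{itemize}}
\medskip

Section \ref{s:prel} collects notation. Section \ref{s:det} proves Statement A and deduces that the cost minus its quadratic approximation changes very little when a few observations are removed. In Section \ref{s:mart} a martingale decomposition turns this into a moment bound. The quadratic approximation is a von Mises statistic, whose analysis in Section \ref{s:vm} completes the proof of Statement C.

\begin{remark}
The restriction $D<4$ cannot be removed from Statement C. For independent points $K=\operatorname{diag}(1/\lambda_j)$, which is Hilbert--Schmidt only when $d\le3$. We obtain no limit law for $D\ge4$, and we do not compute the centering $\E Z_n$. For diffusions with generator $L$ the series \eqref{Q} converges up to $d=7$, but our proof does not reach $d=6,7$.
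\end{remark}

\subsection{Background and earlier results}
For independent points in the plane, the order $\log n/n$ of the mean cost goes back to Ajtai, Koml\'os and Tusn\'ady \cite{AKT}. Caracciolo, Lucibello, Parisi and Sicuro \cite{CLPS} predicted the constant by linearizing the Monge--Amp\`ere equation. Ambrosio, Stra and Trevisan \cite{AST} proved the prediction by heat kernel regularization, a device that we use throughout. For nonuniform densities see \cite{AGT,Xu}.

Ledoux \cite{Led} found the fluctuations of the linearized cost in dimension two, which raised the question of whether the true cost has the same ones. Goldman and Huesmann \cite{GH} proved a fluctuation theorem for the displacement. The fluctuations of the cost itself were recently treated for independent points on the flat torus, by Feng and Mordant \cite{FM} in dimensions two to four and by Feng \cite{Feng} in higher dimensions. These are the closest earlier results, and we claim no novelty in that setting.

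Less is known under dependence. Borda \cite{Borda} bounded the mean cost of mixing samples on manifolds, and asked for higher moments, concentration and almost sure asymptotics. Theorem \ref{t:conc} addresses that question under (H1)--(H2). Clozeau and Mattesini \cite{CM} justified the linearization of the transport plan for correlated points on surfaces. Their error in the squared distance is of order $\sqrt{\log n\log\log n}/n$, above the scale $1/n$ of the fluctuations. For symmetric diffusions, Wang and Zhu \cite{WZ} proved that $TW_2^2$ converges in law when $d\le3$, which is exactly the range where its mean stays bounded. We know of no earlier limit law for a dependent sample in a dimension where that mean diverges.

Several ingredients of our proof have earlier sources. Large-scale regularity for optimal transport to rough measures was developed in Euclidean space by Goldman, Huesmann and Otto \cite{GHO}. Statement A is a result of that kind on manifolds, with logarithmic losses, and we prove it directly from duality. Lemma \ref{l:sup} is a local form of an estimate of Bouchitt\'e, Jimenez and Rajesh \cite{BJR}. Bounding the effect of one observation by a dual potential is the method of del Barrio and Loubes \cite{dBL}. Martingale decompositions of nonadditive functions of an orbit are used, for example, by Chazottes and Gou\"ezel \cite{CG}. The truncation in Section \ref{s:vm} follows the treatment of trace class kernels by Denker and Gordin \cite{DG}.

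\section{Preliminaries}\label{s:prel}

Constants $c,C$ may change from line to line. In Sections \ref{s:prel} and \ref{s:det} they depend only on $(M,\mu)$ and $D$. Later they may also depend on the sample and on fixed exponents, but never on $n$.

\subsection{The heat kernel}
For $s$ in any bounded interval $(0,s_0]$ we have the Gaussian bounds
\begin{equation}\label{gauss}
cs^{-d/2}e^{-C\dist(x,y)^2/s}\le p_s(x,y)\le Cs^{-d/2}e^{-c\dist(x,y)^2/s};
\end{equation}
see \cite{SC}. Together with interior parabolic estimates they give, for some $C_0\ge1$,
\begin{equation}\label{deriv}
|\nabla_x^i\nabla_y^jp_s(x,y)|\le Cs^{-(i+j)/2}p_{C_0s}(x,y),\qquad i+j\le3,\quad s\le1.
\end{equation}
For $s\ge1$ the function $p_s-1$ and these derivatives are $O(e^{-cs})$. For a function $v\ge0$ the norm $\|P_tv\|_\infty$ is nonincreasing in $t$. It follows from \eqref{gauss} that, for $R\le1$ and $t\le t'\le1$,
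\begin{gather}
c\sup_z\int_{B(z,4R)}v\,d\mu\le R^d\|P_{R^2}v\|_\infty\le C\sup_z\int_{B(z,R)}v\,d\mu,\label{avg}\\
\|P_tv\|_\infty\le C(t'/t)^{d/2}\|P_{t'}v\|_\infty.\label{scale}
\end{gather}

\subsection{Duality}\label{s:dual}
A pair of functions $(\psi,\varphi)$ is \emph{conjugate} if
$$\varphi(y)=\min_x\{\dist(x,y)^2-\psi(x)\},\qquad \psi(x)=\min_y\{\dist(x,y)^2-\varphi(y)\}.$$
We always normalize by $\mu(\psi)=0$. Such functions are uniformly bounded and uniformly Lipschitz. They are also uniformly semiconcave, because the functions $\dist(\cdot,y)^2$ are \cite{CMS}. Kantorovich duality reads
\begin{equation}\label{dual}
F(\nu)=\max_{(\psi,\varphi)}\nu(\varphi).
\end{equation}
A maximizing $\varphi$ is called a \emph{potential} of $\nu$. By McCann's theorem \cite{McC}, the optimal coupling $\pi$ of $\mu$ and $\bar\nu$ is induced by the map
$$x\mapsto\exp_x(-\nabla\psi(x)/2).$$
Its \emph{displacement} is $\delta=|\nabla\psi|/2$ almost everywhere, and $\psi(x)+\varphi(y)=\dist(x,y)^2$ holds $\pi$-almost everywhere.

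\subsection{The linearized cost}
For a probability measure $\nu$, a signed measure $\alpha$ and $t>0$, put
$$f_t^\nu=\int_t^\infty(P_s\nu-1)\,ds,\qquad N_t(\alpha)=\sum_{j\ge1}\frac{e^{-t\lambda_j}}{\lambda_j}\,\alpha(e_j)^2.$$
Both are defined to be zero for $t=\infty$. We have $-Lf_t^\nu=P_t\nu-1$, and for every constant $b$,
\begin{equation}\label{Nbound}
N_t(\alpha)\le\lambda_1^{-1}\|P_{t/2}\alpha-b\|_\infty^2.
\end{equation}
The \emph{remainder} of a positive measure is
$$H_t(\nu)=F(\nu)-N_t(\nu)/|\nu|,\qquad H_t(0)=0.$$

\begin{lemma}\label{l:der}
Let $\nu,\nu'$ be nonzero positive measures and $\omega_w=(1-w)\nu+w\nu'$. Let $\varphi_w$ be a potential of $\omega_w$. Then
$$H_t(\nu')-H_t(\nu)=\int_0^1(\nu'-\nu)\bigl(\varphi_w-2f_t^{\bar\omega_w}+N_t(\bar\omega_w)\bigr)\,dw.$$
For all positive measures, including the zero measure,
\begin{equation}\label{crude}
|H_t(\nu')-H_t(\nu)|\le C(1+t^{-d})\|\nu'-\nu\|_*.
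\end{equation}
\end{lemma}

\begin{proof}
By \eqref{dual}, the function $w\mapsto F(\omega_w)$ is convex and Lipschitz. Wherever it is differentiable, its derivative is $(\nu'-\nu)(\varphi_w)$. The derivative of $N_t(\omega_w)/|\omega_w|$ is $(\nu'-\nu)(2f_t^{\bar\omega_w}-N_t(\bar\omega_w))$. This proves the identity. By \eqref{gauss} and \eqref{deriv}, the test function in it has Lipschitz norm at most $C(1+t^{-d})$, which gives \eqref{crude}. The zero measure is covered by homogeneity.
\end{proof}

\section{Uniform linearization of the potential}\label{s:det}

In this section $\nu$ is a probability measure, $(\psi,\varphi)$ is an optimal pair, and $f_t=f_t^\nu$. We put
$$\delta^*=\operatorname{ess\,sup}\delta,\qquad \cE(t)=\|P_t(\delta^2)\|_\infty.$$
The function $\cE$ is nonincreasing, and $\mu(\delta^2)\le\cE(t)\le(\delta^*)^2$.

\begin{theorem}\label{t:det}
There are $r_0,C>0$ with the following property. Suppose that $0<r\le r_0$ and
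\begin{equation}\label{good}
\|P_s\nu-1\|_\infty\le r/\sqrt s\qquad(r^2\le s\le1).
\end{equation}
Then, with $\ell=\log(1/r)$,
$$\delta^*\le Cr\ell,\qquad \|\varphi-2f_{r^2}\|_\infty\le Cr^2\ell^3.$$
\end{theorem}

The proof uses four lemmas. The first provides a competing coupling.

\begin{lemma}\label{l:coupl}
Assume \eqref{good} with $r$ small. There is $r_1=Cr\ell\ge r$ such that $\|\nabla f_t\|_\infty\le r_1$ for all $t\ge2r^2$, and such that some coupling $\pi'$ of $\mu$ and $\nu$ is supported on $\{\dist(x,y)\le r_1\}$.
\end{lemma}

\begin{proof}
Write $P_s\nu-1=P_{s/2}(P_{s/2}\nu-1)$. By \eqref{deriv} and \eqref{good}, its gradient is at most $Cr/s$ for $2r^2\le s\le2$, and at most $Cre^{-cs}$ for $s\ge2$. Integration in $s$ gives the first claim.

Take $t=4r^2$. Multiply $p_t(y,\cdot)$ by a smooth cutoff that equals one on $B(y,r\ell)$ and vanishes outside $B(y,2r\ell)$, and renormalize it to a probability density. The resulting kernel moves points by at most $2r\ell$ and sends $\nu$ to a measure $g\mu$ with $g$ smooth. By \eqref{gauss},
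$$\|g-P_t\nu\|_\infty\le Cr^{-2d}e^{-c\ell^2}\le r.$$
In particular $g\ge1/4$. Let $-Lv=g-1$. Integrating \eqref{deriv} in time gives $\|\nabla L^{-1}u\|_\infty\le C\|u\|_\infty$ for $u$ of mean zero, so $\|\nabla v\|_\infty\le Cr\ell$.

We now use Moser's construction \cite{Moser}. The densities $g_w=(1-w)g+w$ solve the continuity equation with velocity $-\nabla v/g_w$. The flow of this field carries $g\mu$ to $\mu$ and moves points by at most $4\|\nabla v\|_\infty$. Composing the two transports gives $\pi'$.
\end{proof}

\begin{lemma}\label{l:weak}
If $t>0$ and $(\delta^*)^2\le t\le1$, then
$$\|P_t\psi+2f_t\|_\infty\le C\cE(t)\log(e/t),\qquad
\|\nabla(P_t\psi+2f_t)\|_\infty\le C\cE(t)/\sqrt t.$$
For every $t\le1$ we have the pointwise bound
\begin{equation}\label{smooth}
|\psi-P_t\psi|\le C\int_0^ts^{-1/2}P_{C_0s}\delta\,ds.
\end{equation}
\end{lemma}

\begin{proof}
Integration by parts gives
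$$\partial_sP_s\psi(z)=-\int\nabla_yp_s(z,y)\cdot\nabla\psi(y)\,\mu(dy).$$
With \eqref{deriv}, this proves \eqref{smooth}.

Let $\gamma_x(w)=\exp_x(-w\nabla\psi(x)/2)$. Apply Taylor's formula to $p_s(z,\cdot)$ along $\gamma_x$ and integrate with respect to $\mu(dx)$. We get
$$P_s\nu-1=\tfrac12\partial_sP_s\psi+\Xi_s,$$
where
$$\Xi_s(z)=\int\!\!\int_0^1(1-w)\,\nabla_y^2p_s(z,\gamma_x(w))(\dot\gamma_x(w),\dot\gamma_x(w))\,dw\,\mu(dx).$$
For $s\ge t$ we have $\dist(x,\gamma_x(w))\le\sqrt s$. Replacing $\gamma_x(w)$ by $x$ in a Gaussian bound therefore changes only the constants. For $i=0,1$ and $t\le s\le1$ it follows that
$$|\nabla^i\Xi_s|\le Cs^{-1-i/2}P_{Cs}(\delta^2)\le Cs^{-1-i/2}\cE(t).$$
For $s\ge1$ the bound is $Ce^{-cs}\mu(\delta^2)$. Since $\mu(\psi)=0$, we have $P_t\psi+2f_t=2\int_t^\infty\Xi_s\,ds$. The two estimates follow.
\end{proof}

\begin{lemma}\label{l:sup}
For every $\theta\in(0,1)$ there is $\e_0>0$ such that, for $R\le1$, the inequality $\cE(R^2)\le\e_0R^2$ implies $\delta^*\le\theta R$.
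\end{lemma}

\begin{proof}
Suppose $\psi$ is differentiable at $x_0$ and $|\nabla\psi(x_0)|=2a>2\theta R$. In normal coordinates at $x_0$, on a ball of fixed radius, $\psi-C|x|^2$ is concave. At points of differentiability we thus have
$$(\partial\psi(x)-\partial\psi(0))\cdot x\le2C|x|^2.$$
On the cone $\{\partial\psi(0)\cdot x\le-a|x|\}$ this yields $|\partial\psi(x)|\ge a-2C|x|$. Hence $\delta\ge c\theta R$ on a fixed proportion of the ball $B(x_0,c\theta R)$. By \eqref{avg}, $\cE(R^2)\ge c\theta^{d+2}R^2$. Any $\e_0$ smaller than $c\theta^{d+2}$ will do.
\end{proof}

The next lemma is the main step. It shows that the local energy at scale $R$ is either comparable to $R^2$ or larger, or else no larger than the energy of the competitor.

\begin{lemma}\label{l:dich}
There are constants $\theta,\e_0\in(0,1)$ and $C_1$ with the following property. Assume \eqref{good} with $r$ small. If $2r_1/\theta\le R\le1$ and $\cE(R^2)\le\e_0R^2$, then $\delta^*\le R$ and $\cE(R^2)\le C_1r_1^2$.
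\end{lemma}

\begin{proof}
We fix $\theta$ at the end; the constants $C$ below do not depend on it. Take $\e_0\le\theta^{2d+4}$ so small that Lemma \ref{l:sup} gives $\delta^*\le\theta R$. Write $\cE=\cE(R^2)$ and $t=\theta^2R^2$.

Fix $z\in M$ and put $B=B(z,4R)$. Let $\chi:M\to[0,1]$ be $R^{-1}$-Lipschitz, equal to one on $B(z,2R)$ and zero outside $B(z,3R)$. The inequality $\psi(x)+\varphi(y)\le\dist(x,y)^2$ holds everywhere, with equality $\pi$-almost everywhere. Therefore
$$\int\chi(y)\dist(x,y)^2\,d(\pi-\pi')\le\int\chi(y)(\psi(x)+\varphi(y))\,d(\pi-\pi').$$
The measure $\pi-\pi'$ annihilates functions of $x$ alone and functions of $y$ alone. For any constant $b$, the right side is therefore equal to
$$\int(\chi(y)-\chi(x))(\psi(x)-b)\,d(\pi-\pi').$$
Both couplings move points by at most $R$. We obtain the Caccioppoli-type inequality
\begin{equation}\label{cacc}
\int_{B(z,R)}\delta^2\,d\mu\le r_1^2\mu(B)+\frac1R\int_B|\psi-b|(\delta+r_1)\,d\mu.
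\end{equation}

Choose $b=P_t\psi(z)$. Since $t\ge2r^2$ and $t\ge(\delta^*)^2$, Lemmas \ref{l:coupl} and \ref{l:weak} apply. With \eqref{scale} they give
$$\|\nabla P_t\psi\|_\infty\le2r_1+C\theta^{-d-1}\cE/R\le2r_1+C\theta\sqrt{\cE}.$$
The last step uses $\sqrt{\cE}/R\le\theta^{d+2}$. Next, Jensen's inequality and \eqref{avg} show that for every $s>0$,
$$R^{-d}\int_B(P_s\delta)^2\,d\mu\le C\|P_{R^2}P_s(\delta^2)\|_\infty\le C\cE.$$
By \eqref{smooth} and Minkowski's inequality, $R^{-d}\int_B|\psi-P_t\psi|^2d\mu\le Ct\cE$. Altogether,
$$\Bigl(R^{-d}\int_B|\psi-b|^2\,d\mu\Bigr)^{1/2}\le CR\,(r_1+\theta\sqrt{\cE}).$$
Apply the Cauchy--Schwarz inequality in \eqref{cacc}, take the supremum over $z$, and use \eqref{avg}. This gives
$$\cE\le Cr_1^2+C(r_1+\theta\sqrt{\cE})(r_1+\sqrt{\cE}).$$
Fix $\theta$ so that $C\theta\le1/2$. Then $\cE\le C_1r_1^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:det}]
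Since $\pi$ is optimal, $\cE(1)\le C\mu(\delta^2)\le Cr_1^2$, which is at most $\e_0$ for small $r$. Let $C_2\ge2/\theta$ be a large constant. Suppose $C_2r_1\le R\le1$ and $\cE(R^2)\le\e_0R^2$. Lemma \ref{l:dich} and \eqref{scale} give
$$\cE(R^2/4)\le CC_1r_1^2\le\e_0(R/2)^2,$$
provided $C_2$ is large enough. By induction, Lemma \ref{l:dich} applies to every $R=2^{-k}\ge C_2r_1$. The smallest of these radii gives $\delta^*\le2C_2r_1$.

Now take $t=(2C_2r_1)^2$. The function $\psi$ is $2\delta^*$-Lipschitz, so the conjugacy formula gives
$$-\psi-(\delta^*)^2\le\varphi\le-\psi.$$
By \eqref{smooth}, $\|\psi-P_t\psi\|_\infty\le Ct$. By Lemma \ref{l:weak}, $\|P_t\psi+2f_t\|_\infty\le Ct\ell$. By \eqref{good}, $\|f_t-f_{r^2}\|_\infty\le2r\sqrt t$. Since $t\le Cr^2\ell^2$, these four bounds prove the second assertion.
\end{proof}

Let $\mathcal G_r$ be the set of nonzero positive measures $\nu$ such that
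$$\|P_s\bar\nu-1\|_\infty\le(r^2/s)^{D/4}\qquad(r^2\le s\le1).$$
This set is convex. Because $D\ge2$, the normalizations of its elements satisfy \eqref{good}.

\begin{corollary}\label{c:TV}
Let $r$ be small, $\nu,\nu'\in\mathcal G_r$, and $t\in[2r^2,1]\cup\{\infty\}$. Then
$$|H_t(\nu')-H_t(\nu)|\le C\Bigl(r^2\ell^3+r^{D/2}\int_{r^2}^{\min(t,1)}s^{-D/4}\,ds\Bigr)\|\nu'-\nu\|_{TV}.$$
\end{corollary}

\begin{proof}
Use Lemma \ref{l:der}, noting that every $\omega_w$ lies in $\mathcal G_r$. Theorem \ref{t:det} bounds $\varphi_w-2f_{r^2}^{\bar\omega_w}$. The difference $f_{r^2}^{\bar\omega_w}-f_t^{\bar\omega_w}$ is bounded by a constant times the second term in the parentheses. For $t=\infty$ this uses the exponential decay at times $s\ge1$. Finally,
$$N_t(\bar\omega_w)=\int_t^\infty\|P_{s/2}\bar\omega_w-1\|_{L^2(\mu)}^2\,ds\le Cr^2\ell.\qedhere$$
\end{proof}

\section{Martingale bounds for the remainder}\label{s:mart}

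From now on (H1)--(H3) are in force. We often use the following fact: if variables bounded by a power of $n$ are negligible in $L^1$, they are negligible in every $L^p$.

\subsection{A typical event}
Decompose $p_s(x,\cdot)$ over the balls $B(x,j\sqrt s)$, $j\ge1$. By \eqref{gauss} and (H3), for $s\le1$,
\begin{equation}\label{mom}
\|P_s\nu_0(x)\|_p\le C_ps^{-D/2}.
\end{equation}
Since $\E P_s\nu_0(x)=1$, interpolation between $L^1$ and $L^p$ with $p$ large gives
\begin{equation}\label{mom2}
\E\,(P_s\nu_0(x))^2\le C_as^{-D/2-a}\qquad\text{for every }a>0.
\end{equation}
By Jensen's inequality both bounds also hold for $\nu_0^m$.

Fix a small $\e>0$. Let $\Omega_n$ be the event that
\begin{equation}\label{Omega}
\bigl\|P_s\nu_I-\#I\bigr\|_\infty\le n^\e\bigl((\#I)^{1/2}s^{-D/4}+s^{-D/2}\bigr)
\end{equation}
for all intervals of integers $I\subset[0,2n]$ and all $s\in[n^{-2/D},1]$.

\begin{lemma}\label{l:event}
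The sequence $1-\PP(\Omega_n)$ is negligible.
\end{lemma}

\begin{proof}
Fix $I,s,x$, and denote the parenthesis in \eqref{Omega} by $h$; note that $h\ge1$. Put $m=\lfloor n^{\e/4}\rfloor$ and $Y_k=P_s\nu_k^m(x)$. By (H2), replacing $P_s\nu_k(x)$ by $Y_k$ for all $k\in I$ causes a negligible error in $L^1$.

Split $I$ into residue classes modulo $3m$. Within one class, the $Y_k$ depend on blocks of $\xi$ at mutual distance at least $m$. Their joint law is therefore within $Cn\beta(m)$, in total variation, of the product of the marginals.

For independent copies, Rosenthal's inequality \cite{Burk} together with \eqref{mom} and \eqref{mom2} bounds the $L^p$ norm of $\sum(Y_k-1)$ by $C_pn^{\e/8}h$, for every $p>8/\e$. So the centered sum over each class is at most $n^{\e/2}h$ in absolute value, outside an event of negligible probability. Adding the $3m$ classes gives $|P_s\nu_I(x)-\#I|\le4n^{3\e/4}h$ outside such an event, uniformly in $I,s,x$.

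The function $(s,x)\mapsto P_s\nu_I(x)$ has Lipschitz constant at most $n^C$. A union bound over all $I$ and over a net of polynomial size in $(s,x)$ finishes the proof.
\end{proof}

Call a positive measure $\nu$ a \emph{modification} of $\nu^{(n)}$ on $J$ if
$$-\nu_J\le\nu-\nu^{(n)}\le\nu_J,$$
where $J\subset[0,2n]$ is a union of at most two intervals, each with at most $n^{1/2+2\e}$ elements. Put
$$a_n(t)=n^{-2/D}+n^{-1/2}\int_{n^{-2/D}}^{\min(t,1)}s^{-D/4}\,ds.$$
We use two values of $t$ only: $t=\infty$ and
$$t=t_n:=n^{-1/(12d)}.$$
Since $D\le d$, we have $t_n\ge n^{-2/D}$ with a power of $n$ to spare.

\begin{lemma}\label{l:mod}
Define $r$ by $r^{D/2}=32n^{2\e-1/2}$, and let $n$ be large. On $\Omega_n$, every modification $\nu$ of $\nu^{(n)}$ on $J$ belongs to $\mathcal G_r$ and satisfies
\begin{equation}\label{modbound}
\bigl||\nu|-n\bigr|\le8n^{1/2+2\e},\qquad N_{t_n}(\nu)\le Cn^{1+1/24+4\e}.
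\end{equation}
Moreover, for $t\in\{t_n,\infty\}$,
\begin{equation}\label{infl}
|H_t(\nu)-H_t(\nu^{(n)})|\le Cn^{5\e}a_n(t)\,\#J.
\end{equation}
\end{lemma}

\begin{proof}
For $s\in[n^{-2/D},1]$ put $h_s=n^{1/2}s^{-D/4}$. Then $h_s\ge\max(n^{1/2},s^{-D/2})$. Applying \eqref{Omega} to $[0,n)$ and to the two intervals of $J$, we find
$$\|P_s\nu-n\|_\infty\le8n^{2\e}h_s.$$
Integration at $s=1$ gives the first bound in \eqref{modbound}. The second follows from \eqref{Nbound}, because $t_n^{-D/2}\le n^{1/24}$. Dividing by $|\nu|\ge n/2$ shows that $\nu\in\mathcal G_r$.

Finally, $n^{-2/D}\le r^2\le Cn^{-2/D+4\e}$ and $\|\nu-\nu^{(n)}\|_{TV}\le C\,\#J$. So \eqref{infl} follows from Corollary \ref{c:TV}.
\end{proof}

\subsection{The martingale decomposition}

\begin{proposition}\label{p:mart}
For $t\in\{t_n,\infty\}$, $2\le p<\infty$ and every small $\e>0$,
$$\|H_t(\nu^{(n)})-\E H_t(\nu^{(n)})\|_p\le Cn^{1/2+6\e}a_n(t).$$
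\end{proposition}

\begin{proof}
Let $m=\lfloor n^\e\rfloor$ and $\cA_i=\sigma(\xi_j,j\le i)$. Put $J_i=[i-m,i+2m]\cap[0,n)$ and
$$U=H_t\Bigl(\sum_{0\le k<n}\nu_k^m\Bigr),\qquad U_i=H_t\Bigl(\sum_{0\le k<n,\ k\notin J_i}\nu_k^m\Bigr).$$
By \eqref{crude}, these variables are bounded by a power of $n$. By \eqref{crude} and (H2), they differ negligibly from $H_t(\nu^{(n)})$ and $H_t(\nu^{(n)}-\nu_{J_i})$, respectively. Lemmas \ref{l:event} and \ref{l:mod} thus give
\begin{equation}\label{UUi}
\|U-U_i\|_p\le Cn^{6\e}a_n(t).
\end{equation}

The variable $U$ depends only on $\xi_{-m},\dots,\xi_{n+m}$. With $\Delta_i=\E(U|\cA_i)-\E(U|\cA_{i-1})$ we have
$$U-\E U=\bigl(\E(U|\cA_{-2m})-\E U\bigr)+\sum_{-2m<i\le n+m}\Delta_i.$$
The first term is negligible by (H1).

The variable $U_i$ is a function of $(\xi_j)_{j<i}$ and $(\xi_j)_{j>i+m}$. Let $U_i'$ be obtained from it by integrating the second group of variables against its unconditional law. Then $U_i'$ is $\cA_{i-1}$-measurable, and the definition of absolute regularity gives
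$$\E\,|\E(U_i|\cA_i)-U_i'|\le2\beta(m)\sup|U_i|.$$
Conditioning on $\cA_{i-1}$ gives the same bound with $\cA_{i-1}$ in place of $\cA_i$. Hence $\E(U_i|\cA_i)-\E(U_i|\cA_{i-1})$ is negligible, uniformly in $i$. With \eqref{UUi} this yields $\|\Delta_i\|_p\le Cn^{6\e}a_n(t)$.

Burkholder's inequality \cite{Burk} gives $\|\sum_i\Delta_i\|_p^2\le C_p\sum_i\|\Delta_i\|_p^2$, and the proposition follows.
\end{proof}

\begin{theorem}\label{t:conc}
For all $p<\infty$ and $\e>0$,
$$\|Z_n-\E Z_n\|_p\le C_{p,\e}\,n^{\e+\max(0,\,1/2-2/D)}.$$
Outside an event of negligible probability, the optimal map from $\mu$ to the normalization of $\nu^{(n)}$ moves almost every point by at most $n^{-1/D+\e}$. For a sample of points in dimension $d\ge3$, we have $Z_n/\E Z_n\to1$ almost surely.
\end{theorem}

\begin{proof}
We have $H_\infty=F$ and $a_n(\infty)\le C\max(n^{-1/2},n^{-2/D})\log n$. Since $\e$ is arbitrary, the first assertion follows from Proposition \ref{p:mart}. The second follows from Lemmas \ref{l:event} and \ref{l:mod} and Theorem \ref{t:det}.

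For a sample of $n$ points, balls of radius $cn^{-1/d}$ around them cover at most half of the mass of $\mu$. Hence $Z_n\ge cn^{1-2/d}$. For $d\ge3$ this exponent exceeds $\max(0,1/2-2/d)$. The last assertion now follows from the first, with $p$ large, and the Borel--Cantelli lemma.
\end{proof}

\section{The limit theorem}\label{s:vm}

In this section $D<4$. Put $S_n(u)=\nu^{(n)}(u)-n\mu(u)$ and
$$V_n=\frac{N_{t_n}(\nu^{(n)})}{n}=\frac1n\sum_{j\ge1}\frac{e^{-t_n\lambda_j}}{\lambda_j}S_n(e_j)^2.$$
This is a canonical von Mises statistic whose kernel is the regularized Green function of $L$. As in \cite{DG}, we expand the kernel in products of functions of one variable, keep finitely many terms, and bound the rest uniformly in $n$. The bound in \cite{DG} is the trace norm, which is infinite for the Green function. We therefore center the statistic and estimate a Hilbert--Schmidt norm.

\subsection{Cumulants}

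\begin{lemma}\label{l:cum}
For Lipschitz $u,v$ and every $A>0$,
$$|\Cov(\nu_0(u),\nu_k(v))|\le C_A(1+|k|)^{-A}\|u\|_{\Lip}\|v\|_{\Lip}.$$
For $q\ge2$ and Lipschitz $u_1,\dots,u_q$,
$$|\cum(S_n(u_1),\dots,S_n(u_q))|\le C_q\,n\prod_i\|u_i\|_{\Lip}.$$
Consequently, every finite family of variables $S_n(e_j)/\sqrt n$ converges in law, with all moments, to a centered Gaussian family with covariance $\sigma$.
\end{lemma}

\begin{proof}
Consider the joint cumulant of $\nu_{k_1}(u_1),\dots,\nu_{k_q}(u_q)$. Let $g$ be the largest gap between consecutive times after ordering. Replace each $\nu_k$ by $\nu_k^m$ with $m=\lfloor g/3\rfloor$. Then replace the joint law of the groups on the two sides of the gap by the product law.

By (H1) and (H2), these steps change the cumulant by at most $C_A(1+g)^{-A}\prod_i\|u_i\|_{\Lip}$. The joint cumulant of two independent groups is zero. This proves the first bound. For the second, note that at most $Cn(1+g)^{q-1}$ tuples in $[0,n)^q$ have largest gap $g$. The last assertion follows by the method of moments.
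\end{proof}

\subsection{Truncation of the kernel}
For $i\ge1$ put
$$T_{n,i}=\frac1n\sum_{j:\ \lambda_j\le2^i}\frac{S_n(e_j)^2-\E S_n(e_j)^2}{\lambda_j}.$$

\begin{proposition}\label{p:trunc}
There is $c>0$ such that
$$\limsup_{n\to\infty}\|V_n-\E V_n-T_{n,i}\|_2\le C2^{-ci}.$$
\end{proposition}

\begin{proof}
Fix a dyadic number $\Lambda\ge2$, and let $B_\Lambda=\{j:\Lambda/2<\lambda_j\le\Lambda\}$. By \eqref{gauss} and \eqref{deriv} at time $1/\Lambda$, we have $\#B_\Lambda\le C\Lambda^{d/2}$, and
$$\|u\|_{\Lip}\le C\Lambda^d\|u\|_{L^2(\mu)}\qquad\text{for }u\in\operatorname{span}\{e_j:j\in B_\Lambda\}.$$
Let $a=(1-D/4)/3$. For such $u$, split the covariances of $\nu_0(u)$ and $\nu_k(u)$ at $|k|=\Lambda^a$. Use the Cauchy--Schwarz inequality for small lags and Lemma \ref{l:cum} for large ones. This gives
\begin{equation}\label{var}
n^{-1}\Var S_n(u)\le C\Lambda^a\,\E\nu_0(u)^2+C\Lambda^{-d}\|u\|_{L^2(\mu)}^2.
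\end{equation}

Let $\Sigma$ be the matrix with entries $n^{-1}\Cov(S_n(e_j),S_n(e_k))$, $j,k\in B_\Lambda$. We have
$$\E\nu_0(u)^2\le C\,\E\nu_0(u^2)=C\|u\|_{L^2(\mu)}^2.$$
So \eqref{var} bounds the operator norm of $\Sigma$ by $C\Lambda^a$. By \eqref{mom2},
$$\sum_{j\in B_\Lambda}\E\nu_0(e_j)^2\le e^2\,\E\|P_{1/\Lambda}\nu_0\|_{L^2(\mu)}^2\le C\Lambda^{D/2+a}.$$
So \eqref{var} also bounds the trace of $\Sigma$ by $C\Lambda^{D/2+2a}$. Since $\Sigma$ is nonnegative, $\sum_{j,k}\Sigma_{jk}^2\le C\Lambda^{D/2+3a}$.

Let $V_{n,\Lambda}$ be the part of $V_n$ with $j\in B_\Lambda$. Its coefficients satisfy $e^{-t_n\lambda_j}/\lambda_j\le2\Lambda^{-1}e^{-t_n\Lambda/2}$. For centered variables,
$$\Cov(X^2,Y^2)=2\Cov(X,Y)^2+\cum(X,X,Y,Y).$$
Together with Lemma \ref{l:cum}, this yields
$$(\Var V_{n,\Lambda})^{1/2}\le C\Lambda^{-(1-D/4)/2}+Cn^{-1/2}\Lambda^{3d}e^{-t_n\Lambda/2}.$$
Sum over dyadic $\Lambda>2^i$. The first terms add up to $C2^{-ci}$, and the second to at most $Cn^{-1/2}t_n^{-3d}=Cn^{-1/4}$. For the finitely many remaining indices $j$, the factor $e^{-t_n\lambda_j}$ tends to one and $S_n(e_j)^2/n$ is bounded in $L^2$.
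\end{proof}

\subsection{Convergence of the cost}

\begin{theorem}\label{t:main}
Assume (H1)--(H3) with $D<4$. The matrix $K$ in \eqref{K} is nonnegative and Hilbert--Schmidt. The variables $Z_n-\E Z_n$ converge in distribution to the series \eqref{Q}, and $\Var Z_n\to2\sum_j\kappa_j^2$.
\end{theorem}

\begin{proof}
Since $D<4$, the quantity
$$n^{1/2}a_n(t_n)\le n^{1/2-2/D}+Ct_n^{1-D/4}$$
tends to zero as a power of $n$. Proposition \ref{p:mart}, with $\e$ small, shows that $H_{t_n}(\nu^{(n)})-\E H_{t_n}(\nu^{(n)})\to0$ in $L^2$. On $\Omega_n$, the bounds \eqref{modbound} give
\begin{equation}\label{mass}
\Bigl|\frac{N_{t_n}(\nu^{(n)})}{|\nu^{(n)}|}-V_n\Bigr|\le Cn^{-1/2+1/24+6\e}.
\end{equation}
Outside $\Omega_n$ the left side is bounded by a power of $n$. Proposition \ref{p:trunc} therefore yields
\begin{equation}\label{final}
\limsup_{n\to\infty}\|Z_n-\E Z_n-T_{n,i}\|_2\le C2^{-ci}.
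\end{equation}

Let $K_i$ be the restriction of $K$ to the indices with $\lambda_j\le2^i$. It is a covariance matrix, hence nonnegative. By Lemma \ref{l:cum}, $T_{n,i}$ converges in law, with all moments, to the centered Gaussian quadratic form
$$Q_i=\sum_{j,k}(K_i)_{jk}(\eta_j\eta_k-\mathbf 1_{j=k}).$$
Its variance is $2\|K_i\|_{HS}^2$. By \eqref{final} for $i$ and for $1$, these variances are bounded in $i$. So $K$ is Hilbert--Schmidt and $K_i\to K$ in the Hilbert--Schmidt norm. Thus $Q_i$ converges in $L^2$ to the centered Gaussian quadratic form of $K$. Diagonalizing $K$ shows that this limit has the law of \eqref{Q}.

Letting $n\to\infty$ and then $i\to\infty$ in \eqref{final} proves convergence in distribution and convergence of the variance.
\end{proof}

\section{Applications}\label{s:appl}

\subsection{Markov chains}
Let $(X_k)$ be a stationary geometrically ergodic Markov chain on $M$ with invariant law $\mu$. Take $\xi_k=X_k$ and $\nu_k=\delta_{X_k}$. The coefficients $\beta(m)$ decay exponentially, (H2) is trivial, and (H3) holds with $D=d$. Theorem \ref{t:conc} applies for all $d\ge2$, and Theorem \ref{t:main} for $d=2,3$. No transition density is required, so Metropolis chains with rejections are included.

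\subsection{Anosov diffeomorphisms}
Let $g$ be a smooth Anosov diffeomorphism preserving $\mu$. By \cite{Bowen}, $(M,\mu,g)$ is a factor of a mixing subshift of finite type equipped with the Gibbs measure of a H\"older potential, and the factor map $\Pi$ is H\"older continuous. The coordinate process $(\xi_k)$ of such a Gibbs measure is exponentially $\psi$-mixing, which gives (H1).

Take $\nu_k=\delta_{g^k\Pi(\xi)}$. H\"older continuity of $\Pi$ gives (H2), and (H3) holds with $D=d$. This completes the proof of Statement D(a).

The limit is not zero. If $K=0$, then $\sigma$ vanishes on all smooth functions, since the span of the eigenfunctions is dense in $C^1$. But $\sigma(u,u)=0$ forces the average of $u$ over every periodic orbit to equal $\mu(u)$ \cite[Chapter 4]{PP}. This fails for a nonzero smooth $u\ge0$ that vanishes on a periodic orbit.

For a hyperbolic automorphism $A$ of the flat torus $\mathbb R^d/\Z^d$, $d=2,3$, the limit is explicit. Let $O$ run over the orbits of the transpose of $A$ in $\Z^d\setminus\{0\}$. Hyperbolicity gives $O\ne-O$. Birkhoff sums of two characters in the same orbit differ by a bounded amount, and characters in different orbits are orthogonal at all lags. Hence
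$$n(W_2^2-\E W_2^2)\ \Longrightarrow\ \sum_{\{O,-O\}}(E_O-1)\sum_{k\in O}\frac1{2\pi^2|k|^2},$$
where the $E_O$ are independent exponential variables of mean one. For independent uniform points the same formula holds with each orbit replaced by a single frequency. The dynamics thus changes the limit law and strictly increases its variance.

\subsection{Anosov flows}
Let $(g^s)$ be a smooth Anosov flow preserving $\mu$. For $x$ distributed according to $\mu$, let $\mu_T=T^{-1}\int_0^T\delta_{g^sx}\,ds$.

\begin{theorem}\label{t:flow}
Let $d\in\{3,4\}$, and define $K$ by \eqref{K} using the covariance
$$\sigma^{\rm fl}(u,v)=\lim_{T\to\infty}\frac1T\Cov\Bigl(\int_0^Tu(g^sx)\,ds,\int_0^Tv(g^sx)\,ds\Bigr).$$
Then $T(W_2^2(\mu_T,\mu)-\E W_2^2(\mu_T,\mu))$ converges in distribution, with its variance, to \eqref{Q}.
\end{theorem}

\begin{proof}
By \cite{BR}, the flow is a factor of a suspension over a mixing subshift of finite type. More precisely, there are a Gibbs measure $\PP$ with H\"older potential, a H\"older roof function $\tau>0$ of mean $\bar\tau$, and a H\"older map $\Pi$ from the subshift to $M$, with two properties. First, $g^{\tau(\xi)}\Pi(\xi)$ is the image under $\Pi$ of the shifted sequence. Second, $x=g^{s_0}\Pi(\xi)$ has law $\mu$ when $(\xi,s_0)$ has law
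\begin{equation}\label{tilt}
\bar\tau^{-1}\mathbf 1_{\{0\le s_0<\tau(\xi)\}}\,\PP(d\xi)\,ds_0.
\end{equation}
Put $\nu_0=\bar\tau^{-1}\int_0^{\tau(\xi)}\delta_{g^s\Pi(\xi)}\,ds$. Under $\PP$ we have $\E\nu_0=\mu$, and (H1) and (H2) hold as before. The generator of the flow does not vanish, so an orbit segment of bounded duration spends time at most $Cr$ in any ball of radius $r$. Thus (H3) holds with $D=d-1<4$.

Let $n=\lfloor T/\bar\tau\rfloor$ and $\omega=\bar\tau^{-1}\int_0^T\delta_{g^sx}\,ds$. Then $\bar\tau F(\omega)=TW_2^2(\mu_T,\mu)$. If the endpoint of the segment lies in the $k$-th arc, then
$$\omega=\nu_{[0,k)}+\alpha'-\alpha,\qquad 0\le\alpha\le\nu_0,\quad0\le\alpha'\le\nu_k.$$
On $\Omega_n$, integrating \eqref{Omega} at $s=1$ shows that $|k-n|\le Cn^{1/2+\e}$. So $\omega$ is a modification of $\nu^{(n)}$, and \eqref{infl} gives
$$|H_{t_n}(\omega)-H_{t_n}(\nu^{(n)})|\le Cn^{1/2+7\e}a_n(t_n)\to0.$$
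Also $\omega-\nu^{(n)}=\pm\nu_I+\alpha'-\alpha$ for an interval $I$ with $\#I\le Cn^{1/2+\e}$. By \eqref{Nbound}, \eqref{Omega} and \eqref{gauss},
\begin{equation}\label{short}
N_{t_n}(\omega-\nu^{(n)})\le Cn^{1/2+1/24+3\e}.
\end{equation}
The square root of $N_{t_n}$ is a seminorm. Combining \eqref{short} with \eqref{modbound}, we get
$$|N_{t_n}(\omega)-N_{t_n}(\nu^{(n)})|\le Cn^{3/4+1/24+4\e}=o(n).$$
As in \eqref{mass}, the masses in the denominators may be replaced by $n$. Thus $F(\omega)-Z_n\to0$ uniformly on $\Omega_n$.

The $\xi$-marginal of \eqref{tilt} has the bounded density $\tau/\bar\tau$ with respect to $\PP$. Hence $F(\omega)-Z_n\to0$ in $L^2$ under \eqref{tilt}, and \eqref{final} remains valid under this law, with the centering constants still computed under $\PP$.

The Gaussian limit in Lemma \ref{l:cum} is also unchanged. Indeed, put $m=\lfloor n^{1/4}\rfloor$. Deleting the first $3m$ terms changes $S_n(e_j)/\sqrt n$ by $o(1)$. The remaining terms are asymptotically independent of $\tau$, by (H1), (H2) and the H\"older continuity of $\tau$. All moments converge because the density is bounded.

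The proof of Theorem \ref{t:main} now shows that $F(\omega)-\E_{\PP}Z_n$ converges, with its first two moments, to the series associated with $\sigma$. Its mean tends to zero, so we may center $F(\omega)$ by its own mean. Finally, \eqref{short} gives $\omega(e_j)-S_n(e_j)=o(\sqrt n)$ in $L^2$. Hence $\sigma^{\rm fl}(e_j,e_k)=\bar\tau\,\sigma(e_j,e_k)$, and multiplication by $\bar\tau$ completes the proof.
\end{proof}

In particular, the theorem describes the fluctuations of the Wasserstein distance between a long geodesic segment and the Liouville measure, on the unit tangent bundle of any closed surface of negative curvature.

\subsection{Diffusions}
Let $(X_s)$ be a stationary diffusion with generator $L+Y$, where $Y$ is a smooth vector field whose flow preserves $\mu$. Take
$$\xi_k=(X_{k+s})_{0\le s\le1},\qquad\nu_k=\int_k^{k+1}\delta_{X_s}\,ds.$$
The transition density at time one is bounded below, which gives (H1), and (H2) is trivial. For $d\ge3$, the bound $Cs^{-d/2}$ on the transition density gives
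$$\sup_y\E_y\int_0^1\mathbf 1_{B(x,r)}(X_s)\,ds\le\int_0^1\min(1,Cr^ds^{-d/2})\,ds\le Cr^2.$$
By the Markov property, $\E\nu_0(B(x,r))^p\le p!\,(Cr^2)^p$ for every integer $p\ge1$. So (H3) holds with $D=\max(2,d-2)$, the case $d=2$ being trivial.

Theorem \ref{t:main} therefore applies for $d\le5$. Noninteger times are handled as in the proof of Theorem \ref{t:flow}, with a constant roof function. This proves Statement D(c). When $Y=0$ we have $\sigma(e_j,e_k)=2\lambda_j^{-1}\mathbf 1_{j=k}$, and so
$$T\bigl(W_2^2(\mu_T,\mu)-\E W_2^2(\mu_T,\mu)\bigr)\ \Longrightarrow\ \sum_{j\ge1}\frac{2(\eta_j^2-1)}{\lambda_j^2}.$$
For $d\le3$ this agrees with \cite{WZ}. For $d=4,5$ it extends that limit theorem to dimensions in which the uncentered series diverges.

\end{document}
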